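\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{tikz}
\usetikzlibrary{automata}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tup}[1]{\langle #1 \rangle}

\title{A Short Proof that Minimizing Transition-Based $\omega$-Automata is NP-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Automata over infinite objects}
\keywords{Automata minimization, transition-based acceptance, history-determinism}

\begin{document}

\maketitle

\begin{abstract}
Abu Radi and Ehlers proved that minimization is NP-complete for deterministic B\"uchi, deterministic co-B\"uchi, and history-deterministic B\"uchi automata with transition-based acceptance. We give a short, elementary proof. A graph with $n$ vertices is mapped to a deterministic B\"uchi automaton with $3n$ states. If the graph is Hamiltonian, its language has a deterministic B\"uchi automaton with $2n$ states, and otherwise it does not even have a nondeterministic one of that size.
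\end{abstract}

\section{Introduction}

Algorithms for the verification and synthesis of reactive systems commonly receive their specification as an automaton over infinite words. Synthesis and probabilistic model checking call for automata that are \emph{deterministic} or at least \emph{history-deterministic}. Since the cost of these algorithms grows with the number of states, one would like to minimize such automata.

Whether this can be done efficiently depends on where the acceptance condition is placed. With \emph{state-based} acceptance, Schewe showed that minimizing B\"uchi and co-B\"uchi automata is NP-complete in both the deterministic~\cite{Sch10} and the history-deterministic case~\cite{Sch20}. With \emph{transition-based} acceptance, Abu Radi and Kupferman found a polynomial-time algorithm for history-deterministic co-B\"uchi automata~\cite{AK22}. Hardness in the transition-based setting was first obtained for richer conditions, namely Rabin~\cite{Cas22} and generalized (co-)B\"uchi acceptance~\cite{CIKMP25}. Abu Radi and Ehlers~\cite{AE25} then settled the basic cases: minimization is NP-complete for transition-based deterministic B\"uchi, deterministic co-B\"uchi, and history-deterministic B\"uchi automata.

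Their proof is the only one that we are aware of, and a recent survey describes it as highly technical~\cite{Cas25}. It encodes a graph of bounded degree into a history-deterministic co-B\"uchi automaton over an exponential alphabet, analyzes the deterministic prunings of that automaton, and then re-encodes the alphabet. It also relies on the canonicity of minimal history-deterministic co-B\"uchi automata~\cite{AK22} and on a complementation construction for history-deterministic B\"uchi automata~\cite{AKL24}.

In this paper, we prove the same theorem with a single direct reduction. Its correctness proof uses no previous result on automata. Table~\ref{tab:comparison} compares the two proofs. Our lower bound holds for \emph{all} nondeterministic B\"uchi automata. History-determinism therefore needs no separate treatment, even though it can save states in B\"uchi automata~\cite{CPT26}. We also recover the other hardness results of~\cite{AE25}, which concern parity automata and the HD-negativity problem.

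\begin{table}[t]
\centering
\begin{tabular}{l||l|l}
 & \textbf{Abu Radi and Ehlers~\cite{AE25}} & \textbf{This paper} \\ \hline\hline
\textbf{Reduction from:} & restricted Hamiltonian path & Hamiltonian cycle \\ \hline
\textbf{Alphabet:} & exponential, then re-encoded & two letters per vertex \\ \hline
\textbf{Gadgets:} & vertex components, synchronizing & three states per vertex \\
 & component, encoding states & \\ \hline
\textbf{Automata theory used:} & canonicity~\cite{AK22}, complementation~\cite{AKL24} & none \\ \hline
\textbf{Lower bound for:} & history-deterministic B\"uchi & nondeterministic B\"uchi
\end{tabular}
\caption{The ingredients of the two NP-hardness proofs.}
\label{tab:comparison}
\end{table}

The plan of the reduction is due to Abu Radi and Ehlers: an automaton cycles through one component per vertex, and it can pass from one component to the next without additional states exactly when the two vertices are joined by an edge. What is new here is the language that implements this plan and the lower-bound argument. The latter starts from the classical fact that a small automaton has a short accepting cycle, which also underlies the study of short witnesses to nonemptiness~\cite{KS06,Ehl10}. Letters that swap two states, which we use in every component, were employed by Kuperberg and Skrzypczak~\cite{KS15} to separate deterministic from history-deterministic co-B\"uchi automata.

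\section{Preliminaries}

\subsection{Graphs}

Throughout, $G=\tup{V,E}$ is a directed graph with $V=\{1,\ldots,n\}$ and $n\geq 2$. An \emph{ordering} is a sequence $\pi=v_1,\ldots,v_n$ that lists every vertex once, and we set $v_{n+1}=v_1$. It is a \emph{Hamiltonian cycle} if $(v_i,v_{i+1})\in E$ for all $1\leq i\leq n$. Deciding whether a directed graph has a Hamiltonian cycle is NP-complete~\cite{Kar72}.

\subsection{Automata}

An \emph{automaton} $\A=\tup{\Sigma,Q,q_0,\delta,\alpha}$ consists of a finite alphabet $\Sigma$, a finite set $Q$ of states, an initial state $q_0$, a function $\delta:Q\times\Sigma\to 2^Q\setminus\{\emptyset\}$, and a set $\alpha$ of transitions. Here, a \emph{transition} is a triple $\tup{q,\sigma,q'}$ with $q'\in\delta(q,\sigma)$. The \emph{size} of $\A$ is $|\A|=|Q|$, and $\A$ is \emph{deterministic} if all the sets $\delta(q,\sigma)$ are singletons.

A \emph{path} is a sequence of consecutive transitions, and its \emph{label} is the word that it reads. A \emph{cycle} is a finite nonempty path that ends where it starts; it may repeat states. A \emph{run} on $w\in\Sigma^\omega$ is a path from $q_0$ with label $w$. In a \emph{B\"uchi} automaton, a run is accepting if it takes transitions from $\alpha$ infinitely often, and in a \emph{co-B\"uchi} automaton if it takes them only finitely often. The language $L(\A)$ consists of the words that have an accepting run, and automata with the same language are \emph{equivalent}.

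An automaton is \emph{history-deterministic} (HD) if there is a \emph{strategy} $f:\Sigma^*\to Q$ such that, for every word $w=\sigma_1\sigma_2\cdots$, the states $f(\epsilon),f(\sigma_1),f(\sigma_1\sigma_2),\ldots$ form a run on $w$, and this run is accepting whenever $w\in L(\A)$. Deterministic automata are HD.

As in~\cite{AE25}, we write tNBW and tDBW for nondeterministic and deterministic B\"uchi automata, and tNCW and tDCW for their co-B\"uchi counterparts. Reading a tDBW as a tDCW, or vice versa, complements its language. We refer to this fact as \emph{duality}.

For a class $\gamma$ of automata, the \emph{$\gamma$-minimization problem} asks, given $\A$ in $\gamma$ and a number $k$, whether some automaton in $\gamma$ of size at most $k$ is equivalent to $\A$. The \emph{HD-negativity problem} asks, given an HD-tNCW that has the least size among the HD-tNCWs for its language, whether some tDCW of the same size is equivalent to it.

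\section{Overview}

We place a lamp on every vertex of $G$. One kind of letter switches a lamp. A second kind checks whether a lamp is on, and then turns off this lamp and the lamps of all its out-neighbors. Our language requires that every lamp is found to be on infinitely often.

A deterministic automaton can watch the lamps one at a time, in some cyclic order, with two states per lamp. Suppose that it has just seen a successful check of $u$ and turns to $v$. If $(u,v)$ is an edge, then it knows that the lamp of $v$ is off. Otherwise, it uses a third state to wait until it learns the status of that lamp. Thus, $3n$ states always suffice, and $2n$ states suffice if $G$ is Hamiltonian.

Conversely, every accepting cycle of an automaton for the language has to read all $2n$ letters. With only $2n$ states, a shortest such cycle reads each letter exactly once, and so it orders the vertices. If two consecutive vertices $u$ and $v$ are not joined by an edge, we can switch the lamp of $v$ one more time along the cycle without the automaton noticing.

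\section{Encoding Hamiltonian Cycles}

\subsection{The Main Construction}

Let $\Sigma=\{s_v,c_v \mid v\in V\}$. We call the letters $s_v$ \emph{switches} and the letters $c_v$ \emph{checks}. A check $c_u$ \emph{resets} the vertex $v$ if $u=v$ or $(u,v)\in E$. Every vertex has a lamp, which is initially off, and a word acts on the lamps letter by letter:
\begin{itemize}
\item The switch $s_v$ toggles the lamp of $v$.
\item The check $c_u$ \emph{succeeds} if the lamp of $u$ is on. Whether or not it succeeds, it then turns off the lamps of all the vertices that it resets.
\end{itemize}
Equivalently, an occurrence of $c_v$ succeeds iff an odd number of letters $s_v$ have occurred since the last preceding reset of $v$, or since the start of the word if there is no such reset. We define
\[
L_G=\{w\in\Sigma^\omega \mid \text{for every $v\in V$, infinitely many occurrences of $c_v$ in $w$ succeed}\}.
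\]

\begin{lemma}\label{lem:basic}
For all $x\in\Sigma^*$ and $w\in\Sigma^\omega$, we have $xw\in L_G$ iff $w\in L_G$. In addition, every word in $L_G$ contains all $2n$ letters.
\end{lemma}

\begin{proof}
As $c_v$ resets $v$, the prefix $x$ can affect the success of only the first $c_v$ in $w$. For the second claim, a successful $c_v$ must be preceded by some $s_v$.
\end{proof}

The following theorem states that the reduction is correct.

\begin{theorem}\label{thm:correct}
The language $L_G$ has a tDBW of size $3n$ that can be computed from $G$ in polynomial time. Moreover:
\begin{enumerate}
\item If $G$ has a Hamiltonian cycle, then $L_G$ has a tDBW of size $2n$.
\item If $L_G$ has a tNBW of size at most $2n$, then $G$ has a Hamiltonian cycle.
\end{enumerate}
\end{theorem}

Both deterministic automata come from the usual round-robin construction for a conjunction of B\"uchi conditions. For an ordering $\pi=v_1,\ldots,v_n$, the tDBW $\D_\pi$ has the states $V\times\{0,1,?\}$ and the initial state $\tup{v_1,0}$. In the state $\tup{v,b}$, it watches the lamp of $v$, which is off ($b=0$), on ($b=1$), or of unknown status ($b={?}$). The $\sigma$-successor of $\tup{v_i,b}$ is given by the first line that applies:
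\[
\begin{cases}
\tup{v_{i+1},0} & \text{if $\sigma=c_{v_i}$, $b=1$, and $(v_i,v_{i+1})\in E$,}\\
\tup{v_{i+1},?} & \text{if $\sigma=c_{v_i}$, $b=1$, and $(v_i,v_{i+1})\notin E$,}\\
\tup{v_i,0} & \text{if $\sigma$ resets $v_i$,}\\
\tup{v_i,1-b} & \text{if $\sigma=s_{v_i}$ and $b\neq{?}$,}\\
\tup{v_i,b} & \text{otherwise.}
\end{cases}
\]
The set $\alpha$ consists of the transitions given by the first two lines (see Figure~\ref{fig:component}).

\begin{figure}[htb]
\centering
\begin{tikzpicture}[semithick]
\node[state,fill=black!10] (u) at (0,0) {$v,?$};
\node[state,fill=black!10] (z) at (3,0) {$v,0$};
\node[state,fill=black!10] (o) at (7.4,0) {$v,1$};
\node (x) at (10.4,0) {next vertex};
\node (iu) at (0,1.4) {after a non-edge};
\node (iz) at (3,1.4) {after an edge};
\draw[->] (u) edge node[above] {reset of $v$} (z);
\draw[->] (z) edge[bend left=15] node[above] {$s_v$} (o);
\draw[->] (o) edge[bend left=15] node[below,align=center] {$s_v$, or a reset of $v$\\ other than $c_v$} (z);
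\draw[->,dashed] (o) -- node[above] {$c_v$} (x);
\draw[->,dashed] (iu) -- (u);
\draw[->,dashed] (iz) -- (z);
\end{tikzpicture}
\caption{The states of $\D_\pi$ that watch $v$. Transitions in $\alpha$ are dashed, and self-loops are omitted.}
\label{fig:component}
\end{figure}

\begin{proposition}[Direction 1 of Theorem~\ref{thm:correct}]\label{prop:upper}
For every ordering $\pi$, the tDBW $\D_\pi$, which has $3n$ states, recognizes $L_G$. If $\pi$ is a Hamiltonian cycle, then its $n$ states of the form $\tup{v,?}$ are unreachable.
\end{proposition}

\begin{proof}
Every line of the definition preserves the following invariant: if the run is in $\tup{v,b}$ with $b\neq{?}$, then $b$ is the status of the lamp of $v$. Hence, the $\alpha$-transitions of a run read successful checks of $v_1,v_2,\ldots,v_n,v_1,\ldots$ in turn, and so $L(\D_\pi)\subseteq L_G$.

Now let $w\in L_G$, and suppose that the run on $w$ takes no $\alpha$-transition from some point on. From then on, it watches a fixed vertex $v$. After the next $c_v$, it never visits $\tup{v,?}$ again. By the invariant, it reads the following successful $c_v$ in the state $\tup{v,1}$ and takes an $\alpha$-transition, a contradiction.

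Finally, a state $\tup{v,?}$ is entered from another state only by the second line of the definition, which never applies if $\pi$ is a Hamiltonian cycle.
\end{proof}

\subsection{Reading Off a Hamiltonian Cycle}

\begin{proposition}[Direction 2 of Theorem~\ref{thm:correct}]\label{prop:lower}
If a tNBW $\A$ with at most $2n$ states recognizes $L_G$, then $G$ has a Hamiltonian cycle.
\end{proposition}

\begin{proof}
Let
\[
y=s_1s_2\cdots s_n \qquad\text{and}\qquad w=(y\,c_1\,y\,c_1\;\,y\,c_2\,y\,c_2\,\cdots\,y\,c_n\,y\,c_n)^\omega .
\]
The second check in a factor $c_v\,y\,c_v$ succeeds, so $w\in L_G$. Fix an accepting run $r$ of $\A$ on $w$ and a transition $t\in\alpha$ that $r$ takes infinitely often. Any cycle through $t$ can be reached and then repeated forever, which gives an accepting run. Thus, by Lemma~\ref{lem:basic},
\begin{equation}\label{eq:cycle}
\text{if $z$ labels a cycle through $t$, then $z^\omega\in L_G$, and so $z$ contains all $2n$ letters.}
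\end{equation}

\medskip\noindent\emph{Step 1: A cycle without shortcuts.}
Let $C$ be the cycle formed by a shortest path from the target of $t$ to its source, followed by $t$. It has at most $|\A|\leq 2n$ transitions. By~\eqref{eq:cycle}, it therefore reads every letter exactly once and visits every state exactly once. Write $C=e_0e_1\cdots e_{2n-1}$, where $e_i$ leads from the state $p_i$ to the state $p_{i+1}$ and $e_{2n-1}=t$. The indices of $e$ and $p$ are taken modulo $2n$.

For $0\leq i<j<2n$, any transition $e$ from $p_i$ to $p_j$ equals $e_i$. Indeed, replacing $e_i\cdots e_{j-1}$ by $e$ in $C$ yields a cycle through $t$. By~\eqref{eq:cycle} no letter is lost, so $j=i+1$ and $e$ reads the same letter as $e_i$.

Let $r'$ be the part of $r$ after the first use of $t$. When $r'$ is in the state $p_i$, with $0\leq i<2n$, and has used $t$ exactly $m$ times, we say that its \emph{height} is $2nm+i$. The height starts at $0$ and is unbounded, and the state at height $h$ is $p_h$. By the previous paragraph,
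\begin{equation}\label{eq:height}
\text{the only way to gain height is to move from some height $h$ to $h+1$ by taking $e_h$.}
\end{equation}

\medskip\noindent\emph{Step 2: Modifying a block.}
The $n$ checks cut the cycle $C$ into $n$ possibly empty \emph{blocks} of switches. We claim that, in any given block, some possibly empty suffix can be replaced by a path labeled $y$ so that the result is again a cycle through $t$.

Write the block as $e_{g+1}\cdots e_{h-1}$, where $0\leq g<h$ and both $e_g$ and $e_h$ read checks. Consider the first step in which $r'$ exceeds height $h$. By~\eqref{eq:height}, this step takes $e_h$, and $r'$ has taken $e_g$ earlier. Any two consecutive checks in $w$ are separated by $y$, so immediately before this step, $r'$ follows a path $P$ labeled $y$ from some height $j\leq h$ to height $h$. We have $j>g$, since otherwise $P$ would contain $e_g$ by~\eqref{eq:height}, whereas $y$ contains no check. Hence, the cycle $P\,e_h e_{h+1}\cdots e_{j+2n-1}$ arises from $C$, up to rotation, by replacing the suffix $e_j\cdots e_{h-1}$ of the block with $P$. It leads from height $j$ to height $j+2n$, so it contains $t$. This proves the claim.

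\medskip\noindent\emph{Step 3: Consecutive checks follow edges.}
We show that the order in which $C$ checks the vertices is a Hamiltonian cycle. Let $c_u$ and $c_v$ be cyclically consecutive checks on $C$, and suppose that $(u,v)\notin E$. As $n\geq 2$, we have $u\neq v$, so $c_u$ does not reset $v$. Rotate the label of $C$ so that it ends with $c_v$:
\[
z=z_0\,x\,c_u\,x'\,c_v,
\]
where $x$ and $x'$ are the labels of the blocks before $c_u$ and before $c_v$. In $z^\omega$, all copies of $z$ start with the lamp of $v$ off. As $z^\omega\in L_G$ by~\eqref{eq:cycle}, reading $z_0\,x\,c_u\,x'$ from this status leaves the lamp of $v$ on.

The letter $s_v$ occurs only once in $z$, so at least one of $x$ and $x'$ does not contain it. Apply Step~2 to such a block, and let $z'$ be the label of the new cycle, again rotated to end with $c_v$. The replacement removes no $s_v$, adds exactly one $s_v$, and leaves the checks unchanged. No letter between the added $s_v$ and the final $c_v$ resets $v$. Hence, the lamp of $v$ is now off at the final $c_v$, and no $c_v$ in $(z')^\omega$ succeeds. This contradicts~\eqref{eq:cycle}.
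\end{proof}

This completes the proof of Theorem~\ref{thm:correct}.

\subsection{The HD-negativity Problem}

The same language gives the hardness of the HD-negativity problem. This subsection is not needed for Section~\ref{sec:min}.

Fix an ordering $\pi=v_1,\ldots,v_n$. The tNCW $\HH$ has the states $V\times\{0,1\}$ and the initial state $\tup{v_1,0}$. On the letter $c_v$, the state $\tup{v,1}$ has $\alpha$-transitions to all states. All other transitions are as in $\D_\pi$ and are not in $\alpha$.

\begin{proposition}\label{prop:hd}
The tNCW $\HH$ is HD and recognizes $\Sigma^\omega\setminus L_G$. No tNCW with fewer than $2n$ states recognizes this language.
\end{proposition}

\begin{proof}
An accepting run of $\HH$ eventually avoids $\alpha$ and watches a fixed vertex $v$. If it reads $c_v$ after that point, then its bit equals the status of the lamp of $v$ from then on, so no later $c_v$ succeeds. Thus, $\HH$ accepts no word in $L_G$. Now consider the strategy that, upon reading $c_{v_i}$ in $\tup{v_i,1}$, moves to $\tup{v_{i+1},b}$, where $b$ is the status of the lamp of $v_{i+1}$ after the prefix read so far. Its $\alpha$-transitions read successful checks of all the vertices in turn, so it takes only finitely many of them on a word outside $L_G$. This proves the first claim.

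Consider any tNCW for $\Sigma^\omega\setminus L_G$. Call a reachable cycle \emph{bad} if it avoids $\alpha$ and its label contains the factor $c_us_uc_u$ for every $u\in V$. There is no bad cycle, since repeating it would accept a word in $L_G$. For $v\in V$, let $x_v$ be the concatenation of the words $c_us_uc_u$ over all $u\neq v$. No $c_v$ in $(c_vs_vs_vx_v)^\omega$ succeeds, so this word has an accepting run. The transitions that this run takes infinitely often avoid $\alpha$ and form a strongly connected graph on a set $S_v$ of states. This graph contains a path labeled $c_vs_vs_vx_v$. If $S_v$ were a singleton, its state would have a self-loop outside $\alpha$ on every letter, which gives a bad cycle. If $S_u$ and $S_v$ intersected for some $u\neq v$, the union of the two graphs would be strongly connected and contain paths labeled $x_u$ and $x_v$, which again gives a bad cycle. So there are $n$ disjoint sets with at least two states each.
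\end{proof}

Thus, $\HH$ is a minimal HD-tNCW. By duality and Theorem~\ref{thm:correct}, it has an equivalent tDCW of size $2n$ iff $G$ has a Hamiltonian cycle, and we obtain:

\begin{theorem}[first proved in~\cite{AE25}]
Deciding HD-negativity is NP-hard.
\end{theorem}

\section{Minimization of Transition-Based Automata is NP-Complete}
\label{sec:min}

We start with membership in NP, for which we recall the standard argument (cf.~\cite{HKR02,Sch20}). In the \emph{fair simulation game} of $\A$ by $\B$, two players build runs from the initial states. In every round, the first player picks the next transition in $\A$, and the second answers with a transition in $\B$ on the same letter. We say that $\B$ \emph{simulates} $\A$ if the second player can ensure that her run is accepting whenever that of the first player is. For B\"uchi automata, this can be decided in polynomial time~\cite{HKR02,EWS05}. The cited algorithms are for state-based acceptance. They apply here once every state also records whether it was entered by an $\alpha$-transition.

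\begin{proposition}\label{prop:np}
Minimization of tDBWs, of tDCWs, and of HD-tNBWs is in NP.
\end{proposition}

\begin{proof}
Let $\A$ be an HD-tNBW. We claim that a tNBW $\B$ is HD and equivalent to $\A$ iff the two automata simulate each other. Indeed, by following its strategy, an HD automaton simulates every automaton equivalent to it. Conversely, mutual simulation implies equivalence, and answering the moves of a strategy of $\A$ in the simulation game gives a strategy for $\B$.

Given $\A$ and $k$, we accept if $k\geq|\A|$. Otherwise, we guess a tNBW $\B$ with at most $k$ states and test mutual simulation. For tDBWs, we guess a deterministic $\B$, and the case of tDCWs follows by duality.
\end{proof}

\begin{proposition}\label{prop:hard}
Let $\gamma$ be a class of tNBWs that contains all tDBWs. Then the $\gamma$-minimization problem is NP-hard.
\end{proposition}

\begin{proof}
Map a graph $G$ to the tDBW $\D_\pi$, for $\pi=1,\ldots,n$, and the bound $2n$. By Theorem~\ref{thm:correct}, if $G$ has a Hamiltonian cycle, then an equivalent tDBW of size $2n$ exists, and it belongs to $\gamma$. Otherwise, no tNBW of size at most $2n$ is equivalent to $\D_\pi$.
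\end{proof}

Proposition~\ref{prop:hard} applies to tDBWs and to HD-tNBWs, and duality transfers the result from tDBWs to tDCWs. Together with Proposition~\ref{prop:np}, this gives the main theorem.

\begin{theorem}[first proved in~\cite{AE25}]
The minimization problems for tDBWs, for tDCWs, and for HD-tNBWs are NP-complete.
\end{theorem}

\begin{remark}
In a transition-based \emph{parity} automaton, transitions carry priorities, and a run is accepting if the highest priority that it sees infinitely often is even. Proposition~\ref{prop:lower} also holds for nondeterministic automata of this kind. In its proof, consider only the transitions that $r$ takes infinitely often, let $t$ be one of highest priority among them, and start $r'$ after a use of $t$ beyond which $r$ takes no other transitions than these. Then~\eqref{eq:cycle} still holds, and the three steps are unchanged. As a tDBW is a deterministic parity automaton, minimizing deterministic or HD parity automata is NP-hard as well.
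\end{remark}

\section{Discussion / Conclusion}

We gave an elementary proof that minimizing transition-based deterministic B\"uchi and co-B\"uchi automata and history-deterministic B\"uchi automata is NP-complete. The simplification comes from choosing a language in which the number of indispensable letters equals the bound on the number of states. A single shortest accepting cycle then accounts for all the states of a small automaton. This takes the place of the canonical form used in~\cite{AE25}, and it does not depend on how nondeterminism is resolved.

As in~\cite{AE25}, the alphabet is part of the input and grows with the graph. Our counting argument depends on this, so minimization over a fixed alphabet would require a further argument.

\end{document}
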